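# Nonlinear dynamics and control of close-range states in a giant quantum vortex

Claude

*Autonomous unpublished manuscript*

**Abstract.** A multiply quantised vortex supports close-range states that the point-vortex model does not predict. A linear two-level treatment has shown that two of them can be interconverted by modulating the interaction strength. Here the nonlinear problem is treated at large winding number $\ell$, for $\ell$-fold symmetric motion in a small hard-walled trap. We prove that the field inside the core obeys its own Gross-Pitaevskii equation in a circular box, whose radius is set by the interaction strength. The primary and secondary states are the first members of an infinite family that exists at every amplitude, and their Rabi frequency follows in closed form. The interaction strength alone can take any core state arbitrarily close to any other of equal norm, with no smallness condition on the amplitude.

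*Introduction.*—A quantum vortex of winding number $\ell>1$ has negative-energy modes in its core, which govern how it splits [1,2]. Patrick [3] observed that, for $\ell\geq4$, one azimuthal number $m$ can carry several of them. The primary mode continues into the point-vortex motion of a ring, whereas the secondary mode describes a slower orbit of overlapping cores. For $\ell=m=5$, he showed that modulating the interaction strength drives Rabi oscillations between the two. That analysis is linear in the mode amplitude and in the drive, keeps two levels, and extracts their coupling from a simulation.

Later rigorous work has counted the negative directions of the vortex energy for $\ell=2,3$ [4] and, with computer assistance and stated analytic hypotheses, for $4\leq\ell\leq8$ [5]. Rotating vortex polygons are known to bifurcate from a harmonically trapped vortex [6]. For giant vortices, the core size, the instabilities and the waves on the surrounding fluid have also been studied [7,8]. These works do not address transitions between core states.

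This letter establishes three results for $m=\ell\gg1$, starting from the full Gross-Pitaevskii equation (GPE). The first is a closed nonlinear equation for the core, with an error bound, valid for finite amplitude and finite modulation depth. The second is an explicit Rabi frequency. The third is conversion between arbitrary core states, to any accuracy and at any fixed amplitude.

*Vortex states.*—Consider a two-dimensional condensate inside a hard wall of radius $r_B$. With lengths in units of $r_B$ and times in units of $Mr_B^2/\hbar$,

$$
i\partial_t\Psi=-\tfrac12\nabla^2\Psi+g(t)|\Psi|^2\Psi,\qquad \Psi|_{r=1}=0. \tag{1}
$$

The coupling $g>0$ is smooth, and $\Psi$ is scaled so that $g(0)=1$. Unmarked integrals are over area, $\|\cdot\|$ is the $L^2$ norm, and a prime is a radial derivative. The positive constants $c,C$ do not depend on $\ell$. We call a field *regular* if it lies in $H^2\cap H_0^1$. Regular data have global regular solutions by the argument of Brezis and Gallouët [9], which also covers Eq. (5) below.

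Let $f(r)e^{i\ell\theta}$ be the stationary vortex for the instantaneous value of $g$. Its density $\bar n=f^2$ has norm $\int\bar n=\pi\nu\ell^2/2$, with $\nu$ fixed. The function $u=\sqrt g f>0$ obeys

$$
\tfrac12\nabla^2u=(u^2-U)u,\qquad U=\mu-\frac{\ell^2}{2r^2},\qquad \mu\equiv\frac{\ell^2}{2R_\ell^2}. \tag{2}
$$

At large $\ell$, the core radius $R_\ell$ approaches the Thomas-Fermi value $R=1/b$, given by

$$
\nu g=b^2-1-2\ln b. \tag{3}
$$

As in [3], we work in a small trap. The precise condition is

$$
1<b(t)<\sqrt3. \tag{4}
$$

In terms of the healing length $\xi$, one has $b\simeq\sqrt2\,r_B/\ell\xi$.

Excitations with $m=\ell$ generate fields $\Psi=\sum_{k\in\mathbb Z}\Psi_k(t,r)e^{ik\ell\theta}$, a form preserved by (1). The vortex occupies $k=1$, and we call $\Psi_0$ the *core field*. We will compare it with a regular radial solution $\chi(\tau,\rho)$ of

$$
i\partial_\tau\chi=\left(-\tfrac12\nabla_\rho^2+\tfrac12\lambda\rho^2+g|\chi|^2\right)\chi,\qquad
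\chi|_{\rho=1}=0,\qquad \lambda=-\frac{b_{\tau\tau}}{b}, \tag{5}
$$

where $\rho=r/R$ and $d\tau=dt/R^2$. By the scaling transformation of [10], the function

$$
X(t,r)=R^{-1}e^{i\dot Rr^2/2R}\chi(\tau,r/R) \tag{6}
$$

solves the GPE in a moving box $r<R(t)$. We set $X=0$ outside this box. The conserved norm $\alpha=\|\chi\|$ plays the role of the mode amplitude in [3].

Finally, put $h=\ell^{-1/2}$. Let $\zeta$ be a fixed smooth cutoff function of $(R-r)/h$, equal to one for $r<R-2h$ and zero for $r>R-h$.

**Result 1.** *Fix $\chi$ and $g(t)$ on $[0,T]$, with $\dot g(0)=0$ and (4) satisfied. Let $\Psi$ solve (1) with $\Psi=fe^{i\ell\theta}+\zeta X$ at $t=0$. For all large $\ell$ and all $t\leq T$,*

$$
\|\Psi_0-X\|^2\leq C\ell^{-1/4},\qquad
\big\||\Psi|^2-\bar n\big\|\leq C,\qquad
\sum_{k\neq0,1}\|\Psi_k\|^2\leq C\ell^{-2}. \tag{7}
$$

Since $\|\bar n\|$ is of order $\ell^2$, the surrounding fluid follows the modulation adiabatically. It acts as the wall of a box containing a second, non-rotating condensate. We first draw the consequences of (7) and then prove it.

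For $g=1$, Eq. (5) has a stationary solution $\chi_ne^{-iE_n\tau}$ with $n-1$ nodal circles, for every $n\geq1$ and every $\alpha>0$. These are the ring dark solitons of a circular box [11]. To construct them, solve

$$
Y''+Y'/r+2(1-Y^2)Y=0,\qquad Y(0)=a\in(0,1),\qquad Y'(0)=0.
$$

The quantity $Y'^2+2Y^2-Y^4$ decreases, so $|Y|\leq a$. By Sturm comparison, the $n$th zero $z_n$ lies between $j_n/\sqrt2$ and $j_n/\sqrt{2(1-a^2)}$, where $j_n$ is the $n$th zero of $J_0$. Then $\chi_n=z_nY(z_n\rho)$ and $E_n=z_n^2$. The squared norm $2\pi\int_0^{z_n}Y^2r\,dr$ is continuous in $a$ and vanishes as $a\to0$. It diverges as $a\to1$, since $Y\to1$ on bounded intervals. Every amplitude therefore occurs.

With the chemical potential subtracted, as in [3], the core field oscillates at

$$
\omega_n=\mu-\frac{E_n}{R^2}\simeq\mu\left(1-\frac{2E_n}{\ell^2}\right),\qquad 2E_n\to j_n^2\quad(\alpha\to0). \tag{8}
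$$

The nodeless state $n=1$ is the primary state of [3]. The slower state $n=2$, with one node, is the secondary.

*Exciting the secondary mode.*—The linear modes of the box are $\phi_n=J_0(j_n\rho)/[\sqrt\pi J_1(j_n)]$. The commutator $[\nabla^2,\rho^2]=4+4\rho\partial_\rho$, together with Green's identity for $\phi_n$ and $\rho\phi_k'$, gives

$$
\langle\phi_n|\rho^2|\phi_k\rangle=\frac{8j_nj_k}{(j_n^2-j_k^2)^2},\qquad n\neq k. \tag{9}
$$

We first show that no other pair of levels shares the spacing $\varpi_n=(j_n^2-j_1^2)/2$, for any $n\geq2$. With $v=\sqrt{x^2-1/4}$, the function $Y=xv^{-1/2}J_0(x)$ obeys

$$
Y_{vv}+(1-p)Y=0,\qquad 0<p=\frac{28+3v^{-2}}{64x^4}<\frac7{16v^4}.
$$

The angle defined by $\tan\varphi=Y/Y_v$ satisfies $\varphi_v=1-p\sin^2\varphi$, and $\varphi-v\to\pi/4$ at infinity. Hence

$$
0\leq(k-\tfrac14)\pi-v(j_k)\leq\frac{7}{48\,v(j_k)^3}.
$$

It follows that $e_k=(k-\frac14)^2\pi^2+\frac14-j_k^2$ lies in $[0,0.004]$ for $k\geq3$. The tabulated zeros $j_1=2.404826$ and $j_2=5.520078$ give $e_1\simeq0.0185$ and $e_2\simeq0.0044$.

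Differences of the numbers $(k-\frac14)^2\pi^2$ are multiples of $\pi^2/2$. An equality $j_n^2-j_1^2=j_k^2-j_{k'}^2$ with $k>k'\geq2$ would thus require $e_1=e_n+e_{k'}-e_k<0.01$, which is false.

Now apply a resonant pulse with a smooth envelope $a$,

$$
\lambda=\varepsilon a(\varepsilon\tau)\varpi_n^2\sin(\varpi_n\tau+\vartheta)+O(\varepsilon^2), \tag{10}
$$

for a time of order $1/\varepsilon$. Assume that $g\alpha^2=o(\varepsilon)$ and that $\lambda_\tau$ and $g_\tau\alpha^2$ are $O(\varepsilon)$. Write $\chi=\alpha\sum_kc_ke^{-ij_k^2\tau/2}\phi_k$, with $\chi/\alpha$ initially bounded in $H^1$ and convergent in $L^2$. As $\varepsilon\to0$, the vector $(c_k)$ approaches in norm the solution of

$$
\partial_\tau c_1=-\tfrac12\varepsilon a j_1j_ne^{i\vartheta}c_n,\qquad
\partial_\tau c_n=\tfrac12\varepsilon a j_1j_ne^{-i\vartheta}c_1, \tag{11}
$$

with all other $c_k$ constant.

The proof is the averaging argument of [12], once the cubic term has been bounded. By the inequality $\int|\chi|^4\leq C\alpha^2\|\nabla\chi\|^2$, the energy per particle $E$ of (5) obeys $|E_\tau|\leq C\varepsilon(1+E)$. Thus $\chi/\alpha$ stays bounded in $H^1$, and the cubic term contributes $o(\varepsilon)$ in $L^2$.

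We are left with $i\partial_\tau c=\varepsilon aB(\tau)c+o(\varepsilon)$, where $B$ is uniformly bounded. By (9) and the absence of other resonances, its time average $\bar B$ gives (11). The integral $\varepsilon\int_0^\tau(B-\bar B)\,d\tau'$ tends uniformly to zero on each basis vector, by dominated convergence in the components. It therefore does so on every fixed vector. If $\bar c$ solves (11), approximation by step functions gives $\varepsilon\int_0^\tau a(B-\bar B)\bar c\,d\tau'\to0$. Gronwall's inequality then gives $c-\bar c\to0$.

For the drive used in [3], $g=1+\delta g_0\sin\Omega t$, Eq. (3) gives $b=b_0(1+\varepsilon\sin\Omega t)+O(\varepsilon^2)$, where

$$
\varepsilon=\frac{\delta g_0}{2}\left(1-\frac{2\ln b_0}{b_0^2-1}\right).
$$

Over the pulse, $\tau=b_0^2t+O(\varepsilon)$. Hence (10) holds with $a=1$ when $\Omega=b_0^2\varpi_n$. Switching the drive on smoothly during a fixed time changes $c$ by $O(\varepsilon)$. Using $b_0^2\simeq2\mu/\ell^2$, we obtain the following.

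**Result 2.** *Start in the primary mode and drive at $\Omega=(j_n^2-j_1^2)\mu/\ell^2$. Take $\ell\to\infty$, and then $\alpha^2\ll\delta g_0\to0$ with $\kappa t$ bounded. The fraction of the core population in mode $n$ tends to $\sin^2\kappa t$, where*

$$
\kappa=\frac{j_1j_n}{2\ell^2}\left(1-\frac{2\ln b_0}{b_0^2-1}\right)\mu\,\delta g_0. \tag{12}
$$

For the secondary mode, $j_1j_2/2\simeq6.64$.

*Control at finite amplitude.*—A weak sinusoidal drive has to compete with nonlinear frequency shifts of order $g\alpha^2$. Equation (3) offers a way around this. Near $b=1$ it gives $b-1\simeq\sqrt{\nu g/2}$, so the available motion of the core boundary is of order $\sqrt g$. Lowering $g$ temporarily therefore makes the drive dominate the nonlinearity, whatever the amplitude.

**Result 3.** *Suppose (4) holds at $g=1$. Let $\chi_i$ and $\chi_f$ be regular radial states with the same norm $\alpha>0$, and let $\epsilon_0>0$. There are a time $T$ and a smooth protocol $0<g(t)\leq1$, equal to one near $t=0$ and $t=T$, with the following property. For all large $\ell$, the solution of (1) prepared from $\chi_i$ as in Result 1 satisfies*

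$$
\min_\gamma\big\|\Psi_0(T)-e^{i\gamma}R^{-1}\chi_f(r/R)\big\|<\epsilon_0. \tag{13}
$$

*The protocol does not depend on $\ell$.*

In particular, the nonlinear primary state can be converted into the nonlinear secondary state, or into any higher one.

By Result 1, it suffices to steer (5). We need a stability estimate. For two fields with difference $d=\chi-\tilde\chi$,

$$
\left|\operatorname{Im}(\tilde\chi^*\chi)\,(|\chi|^2-|\tilde\chi|^2)\right|\leq2|\tilde\chi|^2|d|^2+|\tilde\chi||d|^3,\qquad
\int|d|^3\leq C\|d\|^2\|d\|_{H^1}. \tag{14}
$$

The second bound is the Gagliardo-Nirenberg inequality. Let $\tilde\chi$ be a fixed regular solution of (5). Let $\chi$ be a solution bounded in $H^1$, with coefficients differing by $O(\varepsilon)$. Then (14) gives $\partial_\tau\|d\|^2\leq C(\|d\|^2+\varepsilon^2)$, so

$$
\|d(1)\|\leq C(\|d(0)\|+\varepsilon). \tag{15}
$$

We prescribe $b(\tau)$ in three stages and recover $g$ from (3). The first stage is a ramp

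$$
b=1+\varepsilon+(b_0-1-\varepsilon)\beta(\tau),\qquad 0\leq\tau\leq1,
$$

where $\beta$ falls smoothly from one to zero and is constant near both ends. The third stage reverses this ramp. Equation (5) remains well defined at $\varepsilon=0$, where the two ramps have invertible flows $F_\downarrow$ and $F_\uparrow$. Set $\chi_-=F_\downarrow\chi_i$ and $\chi_+=F_\uparrow^{-1}\chi_f$.

The second stage consists of pulses of duration $1/\varepsilon$,

$$
b=1+\varepsilon\left[1+a(\varepsilon\tau)\sin(\varpi_n\tau+\vartheta)\right],
$$

with smooth bumps $0\leq a\leq\frac12$. Here $g$ and $g_\tau$ are $O(\varepsilon^2)$, so (11) applies for any fixed $\alpha$. A pulse rotates $(c_1,c_n)$ through $\frac12j_1j_n$ times the area of $a$. Since $j_1j_n/4>\pi/2$, a suitable choice of $a$ and $\vartheta$ empties mode $n$ into mode $1$. Replacing $\vartheta$ by $\vartheta+\pi$ inverts the rotation.

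Let $\Pi$ project onto the first $K$ modes. We use $K-1$ pulses to collect $\Pi\chi_-$ in mode $1$, and another $K-1$ to redistribute it in proportion to $\Pi\chi_+$. In the interaction picture, the outcome is

$$
\chi^K=e^{i\gamma_K}\frac{\|\Pi\chi_-\|}{\|\Pi\chi_+\|}\Pi\chi_++(1-\Pi)\chi_-.
$$

Now let $\varepsilon\to0$ along a sequence for which every free phase $e^{-ij_k^2(K-1)/\varepsilon}$ tends to one. Such a sequence exists by Dirichlet's simultaneous approximation theorem and a diagonal argument. For fixed $K$, the energy estimate bounds the state in $H^1$ through all three stages. Equations (11) and (15) show that the final state tends to $F_\uparrow\chi^K$.

As $K\to\infty$, we have $e^{-i\gamma_K}\chi^K\to\chi_+$ in $H^1$. A further use of (15) gives $e^{-i\gamma_K}F_\uparrow\chi^K\to\chi_f$. Choosing first $K$, then $\varepsilon$ and finally $\ell$ proves (13).

*Deriving the core equation.*—We now prove Result 1. The difficulty is that the drive exchanges an energy of order $\ell^4$ with the vortex, while the core field has energy of order one. We use a modulated energy [13] from which the motion of the vortex is removed exactly.

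Define a radial velocity $w=\Phi'$, with $\Phi(t,0)=0$, by

$$
\partial_t\bar n+\nabla\cdot(\bar n\mathbf w)=0,
$$

as in the fast-forward method [14]. Put $\Gamma=\nabla\cdot\mathbf w$ and $Q=\partial_t\Phi+w^2/2$. The edge of the core has width $\delta=\ell^{-2/3}$, and we define

$$
\eta(r)=\min\{|r-R_\ell|+\delta,\ 1-r\}.
$$

The Appendix proves the following properties of the stationary profiles.

(i) $|R_\ell-R|\leq C/\ell$ and $|\dot R_\ell|\leq C$.

(ii) For $r\leq R_\ell$, $u\leq C\delta^{-1}e^{-c(R_\ell-r)/\delta}$. Also, $u\geq1/\delta$ on an interval of length $\delta$ within $C\delta$ of $R_\ell$.

(iii) $|w|\leq Cr$, $|w'|\leq C$ and $|\Gamma'|\leq C(\eta^{-1}+u)$.

(iv) $|Q|+|Q'|+|\partial_tQ|\leq C$.

Write $\Psi=e^{i\Phi}\psi$, $q=|\psi|^2-\bar n$ and $\hat k=-i\partial_\theta/\ell$. The energy is

$$
\mathcal E=\langle\psi|H|\psi\rangle+\frac g2\int q^2,\qquad H=-\tfrac12\nabla^2+u^2-\mu\hat k.
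$$

Factoring $f$ out of the components with $k\neq0$, as in [15], and using (2) gives the identity

$$
\mathcal E=\int\left(\tfrac12|\psi_0'|^2+u^2|\psi_0|^2\right)
+\sum_{k\neq0}\int\left(\tfrac12\bar n\,|(\psi_k/f)'|^2+W_k|\psi_k|^2\right)+\frac g2\int q^2, \tag{16}
$$

where

$$
W_k=\frac{\ell^2}{2}(k-1)\left(\frac{k+1}{r^2}-\frac1{R_\ell^2}\right).
$$

Condition (4) gives $W_k\geq c\ell^2(k-1)^2$ for all $k\neq0$. Every term in (16) is therefore non-negative.

By (ii), there is a radius $r_*$ within $C\delta$ of $R_\ell$ where $|\psi_0(r_*)|^2\leq C\delta\mathcal E$. Apply Hardy's inequality to $\psi_0-\psi_0(r_*)$ on both sides of this circle, and to $\psi_0$ at the wall. Since $\int(|r-R_\ell|+\delta)^{-2}\leq C/\delta$, we find

$$
\int(\eta^{-2}+u^2)|\psi_0|^2\leq C\mathcal E. \tag{17}
$$

The GPE now reads

$$
(\partial_t+w\partial_r+\tfrac12\Gamma)\psi=-i(H+gq+Q+\mu\hat k)\psi.
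$$

The right side is the Hamiltonian flow of $\mathcal F=\mathcal E+\int Qq$ plus a rotation, and neither changes $\mathcal F$. We may therefore compute $\dot{\mathcal F}$ as if the right side vanished. Under the remaining transport, $\psi_k/f$ is advected as a scalar, while $q$ and $|\psi_k|^2$ obey the continuity equation. With $D_t=\partial_t+w\partial_r$, this gives

$$
\begin{aligned}
\dot{\mathcal F}={}&-\int\left[w'|\psi_0'|^2+\tfrac12\Gamma'\operatorname{Re}(\psi_0^*\psi_0')\right]
+\int\left(\frac{\dot g}{g}-\Gamma\right)\left(u^2|\psi_0|^2+\frac g2q^2\right)\\
&+\sum_{k\neq0}\int\left[-w'\bar n\,|(\psi_k/f)'|^2+(D_tW_k)|\psi_k|^2\right]+\int q\,D_tQ.
\end{aligned} \tag{18}
$$

Properties (i) and (iii) imply $|D_tW_k|\leq CW_k$, and (17) controls the term containing $\Gamma'$. With (iv), we obtain

$$
|\dot{\mathcal F}|\leq C(1+\mathcal E),\qquad |\mathcal F-\mathcal E|\leq\tfrac12\mathcal E+C.
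$$

Initially $\Phi=0$, because $\dot g(0)=0$. A regular radial function is bounded, and is $C^1$ away from the origin. Thus $|X|\leq Ch$ and $|X'|\leq C$ for $R-2h<r<R$, so $\zeta X$ is bounded in $H^1$. By (ii), $f$ is bounded on its support. Hence $\mathcal E(0)\leq C$, and Gronwall's inequality yields

$$
\mathcal E(t)\leq C,\qquad 0\leq t\leq T. \tag{19}
$$

This proves the last two bounds in (7). It also bounds $\|\Psi_0\|_{H^1}$ and $\|\Psi_0/\eta\|$.

Next we show that $\Psi_\perp=\Psi-\Psi_0$ is small in $G=\{r<R-h\}$. For $r<R-h/2$ we have $\bar n\leq C$, so (19) bounds the integral of $|\Psi|^4$ there. In the same region $-U\geq c\ell^2h$. Take a cutoff $\tilde\zeta$ supported there, equal to one on $G$, with $|\tilde\zeta'|\leq C/h$. Equation (2) gives

$$
c\ell^2h\|\tilde\zeta\psi_1\|^2\leq\tfrac12\int\bar n\,|(\tilde\zeta\psi_1/f)'|^2\leq2\mathcal E+Ch^{-2}.
$$

Therefore $\int_G|\Psi_\perp|^2\leq Ch$. The Cauchy-Schwarz inequality then gives $\int_G|\Psi_\perp|^3\leq Ch^{1/2}$.

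Conservation of norm and angular momentum fixes $\sum_k(1-k)\|\Psi_k\|^2$. By (19), this sum equals $\|\Psi_0\|^2+O(\ell^{-2})$. Consequently,

$$
\mathcal D\equiv2\alpha^2-2\operatorname{Re}\int\zeta X^*\Psi=\|\Psi_0-X\|^2+O(h).
$$

Both $X$ and $\Psi$ solve the GPE on the support of $\zeta$, so

$$
\begin{aligned}
\dot{\mathcal D}={}&-2\operatorname{Re}\int\dot\zeta X^*\Psi_0-\operatorname{Im}\int\zeta'(X^*\Psi_0'-\Psi_0X^{*\prime})\\
&-2g\int\zeta\operatorname{Im}(X^*\Psi)\,(|\Psi|^2-|X|^2).
\end{aligned}
$$

The first two integrals lie in a strip of width $h$, where $\Psi_0$ has $L^2$ norm $O(h)$ by (17). They are $O(h^{1/2})$. By (14) and the bounds on $\Psi_\perp$, the last integral is at most $C(\|\Psi_0-X\|^2+h^{1/2})$ in modulus. Gronwall's inequality gives $\|\Psi_0-X\|^2\leq Ch^{1/2}=C\ell^{-1/4}$, completing the proof.

*Discussion.*—At large $\ell$, the close-range states of a vortex are the radial states of a condensate held inside its core. This identifies the secondary state at finite amplitude as a ring dark soliton, and the mechanism of the Rabi drive as the motion of the core boundary. It also extends the linear transfer between two modes in [3] to nonlinear transfer between any two core states.

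The closest control results concern externally moved walls. They give local exact control of a linear particle in a disc [16] and of a condensate in a one-dimensional box [17], and global approximate control of a linear particle in a one-dimensional box [18]. Our pulse sequence follows the method of non-resonant transitions [12,19]. The additional ingredients here are that the vortex supplies the wall, and that one parameter both moves this wall and suppresses the nonlinearity.

Two further conclusions hold at every $\ell$. For constant $g$ and $R_\ell^2>1/3$, the energy (16) is conserved and non-negative. The vortex is then nonlinearly stable against $\ell$-fold symmetric perturbations. Also, modulating the frequency of an isotropic harmonic trap, suggested in [3] as an alternative drive, cannot convert the states in two dimensions at fixed $g$. The scaling symmetry [10] maps each modulated solution to a dilated, time-reparametrised copy of an unmodulated one.

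Results 1–3 are asymptotic. They give no quantitative prediction at $\ell=5$, where $j_2>\ell$, and condition (4) requires a tighter trap than the one simulated in [3]. Neither the exponent in (7) nor the duration of the protocol has been optimised. We have excluded dissipation and perturbations that break the $\ell$-fold symmetry, to which ring solitons can be unstable [11]. The amplitude is arbitrary but is held fixed as $\ell\to\infty$. Reaching well-separated vortices would require it to grow with $\ell$, so that the core field displaces its own wall.

*Appendix: Estimates for the vortex profile.*—Here $R$ denotes the parameter $R_\ell$ of (2), restricted to a compact subinterval of $(0,1)$. For large $\ell$, the positive solution exists by energy minimisation and is unique by convexity in $u^2$. The maximum principle gives $u^2<\mu$. Set

$$
s=\ln r,\qquad P=u_s/u,\qquad V=2r^2(u^2-U),\qquad Z=u^2(1+P)-\mu.
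$$

Then

$$
u_{ss}=Vu,\qquad P_s=V-P^2,\qquad P_{ss}+2PP_s=4r^2Z. \tag{A1}
$$

**1. Monotonicity of $P$.** The function $Y=u^2P_s$ obeys $Y_s=4r^2u^2Z$ and $Z_s=2u^2P(1+P)+Y$. It is negative near the origin. At a first zero of $Y$ we would have $Z\geq0$, and hence $P>0$. The equations would then keep $Y$, $Z$ and $P$ positive up to the wall, contradicting $u(1)=0$. Thus $P_s<0$, and $u$ has a single maximum.

**2. Bounds outside the core.** We claim that

$$
|V|\leq C\eta^{-2},\qquad |P|\leq C\eta^{-1}\qquad(R\leq r<1). \tag{A2}
$$

Around a point $\mathbf x_0$ with $r\geq R+\delta$, take a disc of radius $a=\eta/4$, and put $\omega=1-|\mathbf x-\mathbf x_0|^2/a^2$. On this disc $U$ varies by a bounded factor, and $|\nabla^j\sqrt U|\leq Ca^{-j}\sqrt U$ for $j=1,2$. The functions $F_+=\sqrt U/\omega$ and $F_-=\sqrt U\omega^2$ therefore satisfy

$$
\nabla^2F_+\leq Ca^{-2}\omega^{-2}F_+,\qquad \nabla^2F_-\geq-Ca^{-2}F_-.
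$$

The extrema $A_+=\max u/F_+$ and $A_-=\min u/F_-$ are interior. Evaluating (2) at them gives $A_+^2\leq1+C/(a^2U)$ and $A_-^2\geq1-C/(a^2U)$. Hence $|u^2-U|\leq C\eta^{-2}$ at $\mathbf x_0$.

It follows that $u(R+\delta)\leq C/\delta$. For a large constant $L$, it also follows that $u\geq\max\{2u(R+\delta),1/\delta\}$ on $[R+L\delta,R+2L\delta]$. Since $P$ decreases, $P\geq c/\delta$ for $r\leq R+\delta$. This proves (ii) and extends the bound on $V$ to $r\geq R-\delta$.

Suppose that $|P|\eta$ were very large at some $r\geq R$. By monotonicity, $(1/P)_s=1-V/P^2\geq\frac12$ on an interval of length $\eta/2$, to the left if $P>0$ and to the right if $P<0$. Then $1/P$ would vanish inside this interval, which is impossible. This proves (A2).

**3. Bounds in the core.** For $r\leq R$, we have $P^2>V\geq\ell^2(1-r^2/R^2)$, and $uu_s$ increases. Together with step 2, this gives

$$
P^2\geq c\ell^2\eta,\qquad u^2P\leq C\ell^2. \tag{A3}
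$$

Define

$$
I(r)=\frac1{r^2u^2}\min\left\{\int_0^ru^2\tilde r\,d\tilde r,\ \int_r^1u^2\tilde r\,d\tilde r\right\}.
$$

Monotonicity of $P$ gives $I\leq1/(2P)$ in the core. At the radius $r_m>R$ where the two expressions in $\eta$ agree, $u\geq c\ell$. Since $u\leq C\ell$ has a single maximum, $u(\tilde r)\leq Cu(r)$ whenever $r$ lies between $\tilde r$ and $r_m$. Therefore

$$
I\leq C/P\quad(r\leq R),\qquad I\leq C\eta\quad(r\geq R). \tag{A4}
$$

**4. Dependence on $R$.** Fix $\max R<r_1<r_2<1$. Let $z$ be $r/R$ times a fixed cutoff, equal to one below $r_1$ and zero above $r_2$. Set $D=\partial_R+z\partial_r$. The linearisation of (A1) is the positive operator $\mathcal J=-\partial_s^2+V+4r^2u^2$, so $u$ depends smoothly on $R$. We show by induction that

$$
|\mathcal JD^ju|\leq C_j(r^2u^2+\ell^2\mathbf 1_{r>r_1})u,\qquad |D^ju|\leq C_ju. \tag{A5}
$$

The case $j=0$ is immediate. Applying $D^j$ to $u_{ss}=Vu$ expresses $\mathcal JD^ju$ through lower derivatives, in three kinds of terms:

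- The cubic terms are $O(r^2u^3)$.
- Terms containing derivatives of $r^2U$ are $O(\ell^2u)$. They vanish below $r_1$, where $D(r/R)=0$.
- Commutators with $\partial_s^2$ are supported in $[r_1,r_2]$. There $u\geq c\ell$, and the induction hypothesis bounds the first two $s$ derivatives of $D^iu$, $i<j$, by $C\ell^3$.

This gives the first inequality. For the second, use the barrier $B=u[1+(\mu-u^2)/\ell^2]$. It satisfies $u\leq B\leq Cu$ and

$$
\mathcal JB=4r^2u^3\left(1+\frac{\mu-U}{\ell^2}\right)+\frac{6uu_s^2}{\ell^2}.
$$

We have $u^2+u_s^2/\ell^2\geq c\ell^2$ for $r\geq r_1$. Indeed, (A2) gives this up to a distance $C/\ell$ from the wall. Across the remaining layer, the logarithmic derivative of the left side is $O(\ell)$, because $|V|\leq C\ell^2$. Comparing $\pm D^ju$ with a multiple of $B$ completes the induction. In particular, $D^j\ln u$ is bounded for every $j\geq1$.

Let $\mathcal M_\ell(R)=(2/\pi\ell^2)\int u^2$. By (ii), (A2) and $u^2<\mu$,

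$$
\mathcal M_\ell=R^{-2}-1+2\ln R+O(1/\ell).
$$

All its derivatives are bounded, by (A5) and the identity $\partial_R\int F=\int(DF+F\nabla\cdot\mathbf z)$. Interpolation shows that the first derivative converges too, so $d\mathcal M_\ell/dR\leq-c$. Solving $\mathcal M_\ell=\nu g(t)$ gives (i), and bounds each higher time derivative of the core radius.

**5. The velocity.** Put $\sigma=D\ln u$ and $w=\dot Rz+ry$. The continuity equation becomes

$$
y_s+2(1+P)y=-S,\qquad S=-\dot g/g+\dot R(2\sigma+\nabla\cdot\mathbf z),
$$

with solution

$$
y=-\frac1{r^2\bar n}\int_0^rS\bar n\,\tilde r\,d\tilde r. \tag{A6}
$$

Here $S$ is bounded, and $\int S\bar n=0$ because the norm is fixed. Thus $|y|\leq CI$. Equations (A2)–(A4) give $|y|+|y_s|\leq C$, which proves the first two bounds in (iii).

Let $\mathsf T=\partial_t+\dot Rz\partial_r$. It maps $\int_0^rF\bar n\,\tilde r\,d\tilde r$ to the same integral with $F$ replaced by $\mathsf TF+SF$, and it preserves vanishing at $r=1$. By (A5) and (A6), $\mathsf Tw$ and $\mathsf T^2w$ are bounded. The identity $(\mathsf TF)'=\mathsf TF'+\dot Rz'F'$ then bounds $\mathsf T\Phi$, $\mathsf T^2\Phi$ and their radial derivatives. Since $Q=\mathsf T\Phi-\dot Rzw+w^2/2$, property (iv) follows.

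**6. The gradient of $\Gamma$.** We have $\Gamma=\dot R\nabla\cdot\mathbf z+2y+y_s$. Differentiating the equation for $y$, and using (A5) with $j=1$, gives

$$
y_{ss}+2(1+P)y_s=-S_s-2P_sy,\qquad
|\sigma_{ss}+2P\sigma_s|\leq C(r^2u^2+\ell^2\mathbf 1_{r>r_1}). \tag{A7}
$$

At a point $r\geq R$, put $\Lambda=\eta^{-1}+\sqrt U$, so that $c/\delta\leq\Lambda\leq C(\eta^{-1}+u)$. On $[r,r+1/2\Lambda]$ we have $|\sigma|\leq C$ and $|P|\leq C\Lambda$, and the bound in (A7) is at most $C\Lambda^2$. The mean value theorem and Gronwall's inequality give $|\sigma_s|\leq C\Lambda$. Also, $|P_sy|+|Py_s|\leq C/\eta$. Hence $|\Gamma'|\leq C\Lambda$.

In the core, $P$ is positive and decreasing. Suppose a function $Y$, bounded at the origin, obeys $|Y_s+2(P+a)Y|\leq F$, with $a\geq0$ and $F$ increasing. An integrating factor then gives $|Y|\leq F/2P$. Applying this successively to (A1) and (A7), with (A3) and (A4), yields

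$$
|P_s|\leq\frac{Cr^2\ell^2}{P},\qquad |\sigma_s|\leq\frac{Cr^2\ell^2}{P^2},\qquad |y_s|\leq\frac{Cr^2\ell^2}{P^3}.
$$

Here we used that $\nabla\cdot\mathbf z$ is constant in the core. Equation (A7) now gives $|y_{ss}|\leq Cr^2\ell^2/P^2\leq Cr^2/\eta$. Thus $|\Gamma'|\leq C/\eta$, which completes (iii).
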